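# On the states of the quantum Geroch group and its action on cylindrical gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peraza, Paternain and Reisenberger quantized the Geroch group and conjectured, on the basis of formal calculations, that it is a symmetry of the Korotkin–Samtleben quantization of cylindrical gravitational waves. We construct asymptotically flat Hilbert space representations of this quantum group and show that every element of the classical asymptotically flat group is a limit of their states. We then prove that the group acts on gravitational states, preserving the exchange relation, reality, positivity, the quantum determinant of the deformed metric, and asymptotic flatness in the Wiener sense. The tempered framework originally suggested has to be modified for this: the exchange relation admits no positive tempered state with non-zero mean metric. Test functions must be holomorphic in a strip of half-width greater than $\hbar/2$, and this bound is sharp.

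## 1. Introduction

Cylindrically symmetric vacuum gravity is an integrable field theory with two polarizations. Kuchař quantized one of them [1], and Korotkin and Samtleben found an algebra of quantum observables for both [2, 3]. A classical solution is labelled by its deformed metric $\mathcal M(w)$, a real, symmetric, positive $2\times2$ matrix of unit determinant that depends on a real parameter $w$. The Geroch group [4], which consists of $SL(2,\mathbb R)$ valued functions $g(w)$, acts transitively by $\mathcal M\mapsto g\mathcal Mg^t$.

Peraza, Paternain and Reisenberger [5] replaced $g$ by a matrix $s(w)$ of non-commuting quantities obeying the Yangian relations, and proposed the action

$$\mathcal M^G(w)=s(w+i\hbar/2)\,\mathcal M(w)\,s^t(w-i\hbar/2).\tag{1}$$

They showed formally that (1) preserves the exchange relation, symmetry, reality and positivity of $\mathcal M$. They conjectured that it also preserves the unit determinant condition and asymptotic flatness. They outlined a rigorous framework based on tempered distributions, and identified its main open question: does the quantum group have enough states for the whole classical group to be recovered?

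The closest later work is that of Runov [6]. He defined the quantum determinant of $\mathcal M$ as the residue of a product of two deformed metrics, and showed that it equals the product of the quantum determinants of the factors in $\mathcal M=T_+T_-^t$. His argument for its invariance extends (1) to $T_\pm$. As he points out, it involves an operator that is not constructed, and depends on analytic properties of representations that are not known to exist.

The present paper contains three main results.

- **The quantum group has enough states** (Theorem 4). Every classical element with Wiener falloff, of any winding number, is a limit of positive, asymptotically flat states.
- **The deformed metric cannot be tempered** (Theorem 5). Positivity and the exchange relation force its spectral density to grow at least like $e^{\hbar k}$.
- **The action (1) is a symmetry** (Theorem 6). It preserves all the conditions on $\mathcal M$, including Runov's determinant and asymptotic flatness. The proof makes no use of $T_\pm$ and holds for correlation functions of any order.

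It follows that the quantum group carries a semiclassical vacuum to states approximating any asymptotically flat classical solution (Corollary 8).

Several ingredients are known. The Lax operators we use are those of the $SL(2,\mathbb R)$ spin chain [7] and the Toda chain [8], and fusion is due to Kulish, Reshetikhin and Sklyanin [9]. Factorization into linear factors is standard for matrix polynomials [10] and rational loops [11]. Our form of the exchange relation resembles the Zamolodchikov algebra of the $O(3)$ model [12], and residue conditions of this type appear in the gravitational bootstrap of Niedermaier and Samtleben [13].

We do not construct a unitary representation of the full Korotkin–Samtleben algebra, a problem listed as open in [14]. Positive gravitational states with unit determinant are exhibited here only at the level of one- and two-point functions. Theorem 6 applies to any others that exist, and its algebraic part does not require positivity.

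Section 2 treats the classical group, Section 3 its quantum states, and Section 4 their action on the gravitational field. Section 5 lists open problems.

## 2. The asymptotically flat Geroch group and its rational elements

The Wiener algebra $\mathcal W$ consists of the functions $f(w)=c+\int\hat f(k)e^{ikw}dk$ with $\hat f\in L^1$. It is a Banach algebra with norm $|c|+\|\hat f\|_1$, and this norm dominates the supremum norm. A function belongs to $\mathcal W$ if $f-c$ and $f'$ are square integrable.

Let $G_W$ be the group of $SL(2,\mathbb R)$ valued Wiener functions with constant term $\mathbf 1$. Let $\Gamma_W$ be the set of classical deformed metrics that are Wiener functions with a fixed constant term $e_\infty$. Every $\mathcal M\in\Gamma_W$ equals $g\,e_\infty g^t$ for some $g\in G_W$ ([5], Section 2.4).

An *elliptic factor* is a polynomial $w-Z$, where $Z$ is a real $2\times2$ matrix without real eigenvalues. Equivalently, it has the form

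$$w-a+\lambda\,\gamma\varepsilon\gamma^{-1},\qquad a\in\mathbb R,\quad\lambda>0,\quad\gamma\in GL(2,\mathbb R),\quad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Its determinant is $(w-a)^2+\lambda^2$. Let $G_{\rm rat}$ be the set of functions $P/\sqrt d$, where $P$ is a product of an even number of elliptic factors and $d=\det P$. The even number makes the limits at $w=\pm\infty$ agree, and the criterion above gives $G_{\rm rat}\subset G_W$.

**Proposition 1.** *$G_{\rm rat}$ is dense in $G_W$ in the Wiener norm.*

*Proof:* Let $U_n$ be the open set of monic real matrix polynomials of degree $n$ whose determinant has no real zero. We first show that products of $n$ elliptic factors are dense in $U_n$. For $n=1$ this is the definition.

Let $n\ge2$, $P=\sum P_kw^k\in U_n$, and $P(z)x=0$ with $x\ne0$. Then $z$ is not real. Choose $x'$ near $x$ such that $x'$ and $\bar x'$ are linearly independent. There are unique real matrices $E_0,E_1$ with

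$$E_0+zE_1=P(z)x'x'^\dagger/|x'|^2,$$

and they tend to zero as $x'\to x$. The polynomial $P-E_0-wE_1$ is monic and annihilates $x'$ at $w=z$. After a small perturbation we may therefore assume that $x$ and $\bar x$ are independent.

Define a real matrix $Z$ by $Zx=zx$. The remainder $\sum P_kZ^k$ of the right division of $P$ by $w-Z$ annihilates $x$ and $\bar x$, so it vanishes. Thus $P=\tilde P(w)(w-Z)$ with $\tilde P\in U_{n-1}$, and induction applies.

Now let $g\in G_W$. The Fourier transforms of $(1\pm iw)^{-r}$, $r\geq1$, are multiples of $|k|^{r-1}e^{-|k|}$ on a half line, and these span a dense subspace of $L^1$. Taking real parts, $g$ can be approximated by $P(w)/(1+w^2)^m$ with $P$ real and monic of degree $2m$. The determinant of the approximant is close to $1$ in $\mathcal W$, so $P\in U_{2m}$. By the first part we may take $P$ to be a product of elliptic factors. The binomial series shows that dividing the approximant by the square root of its determinant changes it only slightly. ∎

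## 3. The states of the quantum Geroch group

### 3.1 Representations and fusion

Throughout,

$$y=\frac{v-w}{i\hbar}.$$

Subscripts on matrices label tensor factors, $\Pi$ exchanges two factors $\mathbb C^2$, and operators are multiplied in the order written. The relations that define the quantum Geroch group in [5] are

$$(y-\Pi)\,s_1(v)s_2(w)=s_2(w)s_1(v)\,(y-\Pi),\tag{2}$$

$$\varepsilon^{ab}s(w+i\hbar/2)_a{}^c\,s(w-i\hbar/2)_b{}^d=\varepsilon^{cd},\tag{3}$$

$$[s(w)_a{}^b]^*=s(\bar w)_a{}^b.\tag{4}$$

By (2) at $y=1$, the left side of (3) is antisymmetric in $c,d$. So (3) is equivalent to its component $c=1$, $d=2$, which reads ${\rm qdet}\,s=1$.

Let $\hbar/2<\kappa\le\infty$. A *representation of width $\kappa$* is a positive definite inner product space $K$ with operators $s(w)_a{}^b:K\to K$, defined for $|{\rm Im}\,w|<\kappa+\hbar/2$ and satisfying (2)–(4). We require the matrix elements of all products of these operators to be jointly holomorphic, and polynomially bounded on closed substrips.

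The correlation functions $\langle s_1(w_1)\cdots s_n(w_n)\rangle$ of a unit vector are then tempered on all horizontal lines and can be restricted to $w_i-w_j=i\hbar$. They therefore define a positive state of the algebra $\mathcal A$ outlined in Section 4.1 of [5].

Put

$$S(w)=s(w+i\hbar/2)\otimes s(w-i\hbar/2),$$

so that (1) reads $\mathcal M^G=S\mathcal M$. A representation is *flat* if, on the real axis, all matrix elements of $s$ and $S$ are Wiener functions whose constant terms are those of the identity.

The matrix product $s's''$ of two representations is a representation on $K'\otimes K''$. Its fused matrix is $S'S''$, and it is flat if both factors are. Real translations of $w$ and conjugation by $GL(2,\mathbb R)$ also preserve (2)–(4). Constant matrices in $SL(2,\mathbb R)$ are one dimensional representations.

Let $V$ be the space of symmetric $2\times2$ matrices, and decompose $V\otimes V=V_2\oplus V_1\oplus V_0$ by spin, with projectors $\mathsf P_j$. The bilinear form

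$$\eta(m,m')=\tfrac12\varepsilon^{ad}\varepsilon^{bc}m_{ab}m'_{cd}$$

is symmetric, and $\eta(m,m)=\det m$. We regard $\eta$ also as a linear form on $V\otimes V$, and fix $\iota\in V_0$ by $\eta(\iota)=1$. Finally, define

$$\begin{aligned}p(y)&=(y-1)\mathsf P_2+(y-1)(y+2)\mathsf P_1+(y+2)\mathsf P_0,\\ q(y)&=(y+1)\mathsf P_2+(y+1)(y-2)\mathsf P_1+(y-2)\mathsf P_0.\end{aligned}$$

**Lemma 2.** *In any representation $S(w)$ preserves $V$. As a matrix acting on $V$ it satisfies $S(w)^*=S(\bar w)$ entry by entry, and*

$$\eta\big(S(w+i\hbar/2)m,\,S(w-i\hbar/2)m'\big)=\eta(m,m'),\tag{5}$$

$$p\,S_1(v)S_2(w)\,p^{-1}=q\,S_2(w)S_1(v)\,q^{-1}\qquad(y\neq\pm1,\pm2).\tag{6}$$

*Proof:* Equation (3) shows that $S$ preserves $V$. By (4), taking the adjoint of $S(w)_{ab}{}^{cd}$ gives $S(\bar w)_{ba}{}^{dc}$, which is the same matrix on $V$.

Equation (2) at $y=-1$ shows that, for $m\in V$, $S(w)m$ is also the symmetric part of $[s(w-i\hbar/2)\otimes s(w+i\hbar/2)]m$. Use this expression for the first argument in (5). The symmetrization can be dropped because the second argument is symmetric. The left side of (5) becomes

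$$\tfrac12\varepsilon^{ad}\varepsilon^{bc}\,s(w)_a{}^e\,s(w+i\hbar)_b{}^f\,s(w)_c{}^g\,s(w-i\hbar)_d{}^h\,m_{ef}m'_{gh}.$$

Apply (3) to the middle pair and then to the outer pair. The result is $\eta(m,m')$.

For (6), assign the arguments $v+i\hbar/2$, $v-i\hbar/2$, $w+i\hbar/2$, $w-i\hbar/2$ to four factors $\mathbb C^2$. Four applications of (2) give $F\,s_1s_2s_3s_4=s_3s_4s_1s_2\,F$, where

$$F=(y+1-\Pi_{14})(y-\Pi_{24})(y-\Pi_{13})(y-1-\Pi_{23}).$$

Put $B_k=\Pi_{1k}+\Pi_{2k}$. On tensors symmetric in $1,2$ one has $\Pi_{1k}\Pi_{2k}=\Pi_{2k}$, and hence

$$F=y(y-1)(y+1-B_4)(y-B_3).$$

On $V\otimes V$ one has $B_4B_3=B_3+2\tau$, where $\tau$ exchanges the two copies of $V$. Therefore

$$F=y(y-1)\,[\,y(y+1)-y(B_3+B_4)+2\tau\,].$$

On $V_2,V_1,V_0$ the eigenvalues of $B_3+B_4$ are $4,0,-2$, and those of $\tau$ are $1,-1,1$. The bracket thus has eigenvalues $(y-1)(y-2)$, $(y-1)(y+2)$ and $(y+1)(y+2)$. This makes $F$ a scalar multiple of $q^{-1}p$, which proves (6), at $y=0$ by continuity. ∎

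### 3.2 Elementary representations

Let $\Lambda$ be a numerical matrix and $J$ a matrix of operators. Substitution shows that $L(w)=w\Lambda+J$ satisfies (2) if

$$[J_{ab},J_{cd}]=i\hbar\,(J_{ad}\Lambda_{cb}-\Lambda_{ad}J_{cb}).\tag{7}$$

Fix $\lambda>\hbar$ and put $j=\lambda/\hbar+\frac12$. On the span of orthonormal vectors $|n\rangle$, $n\ge0$, define

$$K_0|n\rangle=(n+j)|n\rangle,\qquad K_+|n\rangle=\sqrt{(n+1)(n+2j)}\,|n+1\rangle,\qquad K_-=K_+^*.$$

Write $K_\pm=K_1\pm iK_2$. Then

$$[K_1,K_2]=-iK_0,\quad[K_2,K_0]=iK_1,\quad[K_0,K_1]=iK_2,\quad K_0^2-K_1^2-K_2^2=j(j-1).$$

It follows that

$$L(w)=w+\hbar\begin{pmatrix}-K_1&K_2+K_0\\K_2-K_0&K_1\end{pmatrix}\tag{8}$$

satisfies (7) with $\Lambda=\mathbf 1$, as well as (4). Its quantum determinant is

$${\rm qdet}\,L=w^2+\hbar^2/4+\hbar^2(K_0^2-K_1^2-K_2^2)=w^2+\lambda^2.$$

The normalization must remove this factor while keeping reality, holomorphy and falloff under control.

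**Proposition 3.** *Let*

$$h(w)=\int_{-\infty}^{\infty}e^{ikw-\lambda|k|}\,\frac{{\rm sech}(\hbar k/2)-1}{2|k|}\,dk.$$

*Then $s(w)=e^{h(w)}(w^2+\lambda^2)^{-1/2}L(w)$ is a representation of width $\lambda-\hbar/2$. Its fused matrix is*

$$S(w)=\frac{L(w+i\hbar/2)\otimes L(w-i\hbar/2)}{w^2+\lambda^2}.$$

*Moreover $h$ has zero constant term and $\|h\|_{\mathcal W}\le\hbar^2/(8\lambda^2)$.*

*Proof:* The function $h$ is real on the real axis, holomorphic for $|{\rm Im}\,w|<\lambda$, and bounded on closed substrips. The norm bound follows from $1-{\rm sech}\,x\le x^2/2$. By Frullani's integral,

$$\begin{aligned}h(w+i\hbar/2)+h(w-i\hbar/2)&=\sum_\pm\int_0^\infty e^{-(\lambda\pm iw)k}\,\frac{1-\cosh(\hbar k/2)}{k}\,dk\\&=\frac12\sum_\pm\log\frac{(\lambda\pm iw)^2-\hbar^2/4}{(\lambda\pm iw)^2}.\end{aligned}$$

The scalar prefactors of $L$ at $w+i\hbar/2$ and $w-i\hbar/2$ therefore have product $(w^2+\lambda^2)^{-1}$. This gives both (3) and the formula for $S$. ∎

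There is also an elementary representation of infinite width, the Toda operator

$$s(w)=\begin{pmatrix}w+i\hbar\,\partial_x&e^x\\-e^{-x}&0\end{pmatrix}.\tag{9}$$

It acts on the span of the functions $x^re^{mx-x^2/2\hbar}$ in $L^2(\mathbb R)$, with $r,m$ integers and $r\geq0$. It satisfies (7) with $\Lambda={\rm diag}(1,0)$, its entries are symmetric for real $w$, and its quantum determinant is $1$.

### 3.3 The classical limit

**Theorem 4.** *(a) Let $g\in G_W$. For all small $\hbar$ there is a unit vector in a flat representation of width $\kappa(\hbar)$, with $\kappa(\hbar)/\hbar\to\infty$, such that for every $n$*

$$\langle s_1(w_1)\cdots s_n(w_n)\rangle\longrightarrow g(w_1)\otimes\cdots\otimes g(w_n)\qquad(\hbar\to0)\tag{10}$$

*uniformly on $\mathbb R^n$. In addition $\langle s\rangle\to g$ and $\langle S\rangle\to g\otimes g$ in the Wiener norm. For $g\in G_{\rm rat}$ all these errors are $O(\hbar)$, and the correlation functions of $S$ converge uniformly on a fixed complex strip.*

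*(b) For every continuous $g:\mathbb R\to SL(2,\mathbb R)$ there are unit vectors in representations of infinite width for which (10) holds locally uniformly.*

*Proof:* (a) Suppose first that $g=P/\sqrt d\in G_{\rm rat}$, with $2m$ elliptic factors. For each factor take the representation of Proposition 3 with the same $\lambda$, translated by $a$ and conjugated by $\gamma$. We call their product a *chain*. It has the form

$$s(w)=e^{H(w)}\frac{\hat P(w)}{\sqrt{d(w)}},\qquad S(w)=\frac{\hat P(w+i\hbar/2)\otimes\hat P(w-i\hbar/2)}{d(w)}.\tag{11}$$

Here $\hat P$ is a monic polynomial of degree $2m$ with operator coefficients, and $H$ is a sum of translates of the functions $h$. The width is $\lambda_{\min}-\hbar/2$, where $\lambda_{\min}$ is the smallest of the parameters $\lambda$.

The functions $w^r/\sqrt d$ for $r\le2m$, and $w^r/d$ for $r\le4m$, belong to $\mathcal W$. In each family the constant term is $1$ for the highest power and $0$ for the others. Since $e^H\in\mathcal W$ has constant term $1$, the chain is flat.

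Take the product of the vectors $|0\rangle$ as the state. In one factor, the expectation value of a word in $\hbar K_0$ and $\hbar K_\pm$ is either zero or a product of numbers of two kinds:

- $\lambda+\hbar(n+\frac12)$ for each $K_0$;
- $\hbar(n+1)\big(2\lambda+\hbar(n+1)\big)$ for each matched pair of raising and lowering steps.

It is thus a polynomial in $\hbar$. Its value at $\hbar=0$ is obtained by replacing $\hbar K_0$ by $\lambda$ and $\hbar K_\pm$ by $0$, which turns (8) into $w+\lambda\varepsilon$. So the expectation value of any monomial in the coefficients of $\hat P$ is the same monomial in the coefficients of $P$, up to $O(\hbar)$.

By (11), each correlation function is a finite sum of such expectation values multiplied by fixed Wiener functions and by factors $e^H=1+O(\hbar^2)$. The functions $w^r/d$ are also bounded on closed substrips of $|{\rm Im}\,w|<\lambda_{\min}$. This proves every claim for $g\in G_{\rm rat}$.

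For general $g$, Proposition 1 provides $g_l\in G_{\rm rat}$ with $g_l\to g$. Choose $\hbar_l\downarrow0$ such that, for $\hbar\le\hbar_l$, the chain of $g_l$ has width greater than $l\hbar$, and its errors of order $n\le l$ and its two Wiener norm errors are below $1/l$. Use that chain for $\hbar_{l+1}<\hbar\le\hbar_l$.

(b) The set of $g$ for which the claim holds is closed under products. By the same diagonal argument it is closed under locally uniform limits.

In the normalized Gaussian $e^{-x^2/2\hbar}$, every monomial in $i\hbar\partial_x$ and $e^{\pm x}$ has an expectation value tending to its classical value at the origin of phase space. The limit of (9), multiplied on the right by $\varepsilon^{-1}$, is therefore $\left(\begin{smallmatrix}1&-w\\0&1\end{smallmatrix}\right)$. Conjugation gives $e^{wN}$ for every real nilpotent $N$.

Our set thus contains the closed group generated by these matrices and by the constant ones. The Trotter product and commutator formulas show that this group contains $e^{X(w)}$ for every $\mathfrak{sl}(2,\mathbb R)$ valued polynomial $X$. On a compact interval, any continuous $g$ is a finite product of exponentials of continuous functions. Weierstrass' theorem completes the proof. ∎

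The Poisson structure is recovered as well. For $v\ne w$, (2) and (10) give

$$\frac1{i\hbar}\langle[s_1(v),s_2(w)]\rangle\longrightarrow\frac{[\Pi,\,g(v)\otimes g(w)]}{v-w},$$

which is the Sklyanin bracket found in [5]. Theorem 4 thus answers the question about the supply of states affirmatively.

## 4. The quantum Geroch group as a symmetry of cylindrically symmetric gravity

### 4.1 The exchange relation and the failure of temperedness

Put $R(u)=u-i\hbar\Pi$ and $R'(u)=u-i\hbar+i\hbar\Pi^t$, where $t$ is a partial transpose. The exchange relation of [3, 5] is

$$R(v-w)\mathcal M_1(v)R'(w-v+2i\hbar)\mathcal M_2(w)=\mathcal M_2(w)R'(v-w+2i\hbar)\mathcal M_1(v)R(w-v)\,\frac{y-2}{y+2}.$$

For symmetric $\mathcal M$, define elements of $V\otimes V$ by

$$X_{ab,cd}=\mathcal M_{ab}(v)\mathcal M_{cd}(w),\qquad Y_{ab,cd}=\mathcal M_{cd}(w)\mathcal M_{ab}(v).$$

Multiplying out and clearing the denominator gives

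$$(y-1)(y+2)\big[yX_{ab,cd}-X_{ac,bd}-X_{bc,ad}\big]=(y+1)(y-2)\big[yY_{ab,cd}+Y_{bd,ac}+Y_{ad,bc}\big].\tag{12}$$

Let $(CX)_{ab,cd}=X_{ac,bd}+X_{bc,ad}$. Then $C=2$ on $V_2$ and $C=-1$ on $V_0$, and the brackets in (12) are $(y-C)X$ and $(y+C\tau)Y$. In terms of $Z=pX-qY$, equation (12) is therefore

$$(y^2-4)\mathsf P_2Z+(y-C)\mathsf P_1Z+(y^2-1)\mathsf P_0Z=0.\tag{13}$$

Let $\mathcal T_\kappa^n$ be the Fréchet space of functions that are holomorphic for $|{\rm Im}\,w_j|<\kappa$, $j=1,\dots,n$, and decrease faster than any power on closed substrips. Holomorphic functions that are polynomially bounded on closed substrips multiply this space continuously.

Correlation functions $W_n=\langle\mathcal M(w_1)\otimes\cdots\otimes\mathcal M(w_n)\rangle$ will be continuous $V^{\otimes n}$ valued functionals on $\mathcal T^n_\kappa$, with $W_0=1$. Together they define a functional $W$ on smeared polynomials in $\mathcal M$. The adjoint of such a polynomial reverses the order of the factors and replaces $F(w_1,\dots,w_n)$ by $\overline{F(\bar w_n,\dots,\bar w_1)}$. A tempered distribution restricts to $\mathcal T_\kappa^n$ for every $\kappa>0$, and is determined by its restriction.

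**Theorem 5.** *Let $\kappa\le\hbar/2$. Suppose that $W_2$ satisfies (12) on $\mathcal T^2_\kappa$, and that $W(b^*b)\ge0$ for all polynomials $b$ of degree at most one. Then $W_1=0$. In particular, no positive tempered state has a non-zero mean metric.*

*Proof:* Fix a real vector $r$, and put $m=r^ar^b\mathcal M_{ab}$. Contract (12) with four copies of $r$. The resulting factor $y^2-4$ is an invertible multiplier of $\mathcal T_\kappa^2$, so the two-point functions of $m$ obey

$$y\,(X-Y)=X+Y.\tag{14}$$

Take $f\in\mathcal T^1_\kappa$ real on the real axis, and define

$$\rho(k)=W\big(m[fe^{ikw}]^*\,m[fe^{ikw}]\big)\ge0.$$

On the test function $f(v)f(w)e^{-ik(v-w)}$, the functionals $X$ and $Y$ take the values $\rho(k)$ and $\rho(-k)$, and multiplication by $y$ acts as $\hbar^{-1}\partial_k$. With $\sigma(k)=\rho(k)-\rho(-k)$, equation (14) becomes

$$\sigma'(k)=\hbar\,[\rho(k)+\rho(-k)]\ \ge\ \hbar\,|\sigma(k)|,\qquad\sigma(0)=0.$$

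If $\rho$ is not identically zero, then $\sigma(k_1)>0$ for some $k_1>0$. Hence

$$\rho(k)\ge\sigma(k)\ge\sigma(k_1)e^{\hbar(k-k_1)}\qquad(k\ge k_1).$$

But a continuous functional on $\mathcal T_\kappa^2$ is bounded by a weighted supremum over a substrip of half-width $\kappa'<\hbar/2$. This gives $\rho(k)\le{\rm const}\cdot e^{2\kappa'|k|}$, a contradiction.

So $\rho(0)=0$, and the Cauchy–Schwarz inequality gives $W(m[f])=0$. Since $r$ and $f$ are arbitrary, $W_1=0$. ∎

### 4.2 Gravitational states and the quantum determinant

From now on $\kappa>\hbar/2$. The test functions then reach the lines $y=\pm1$, and we can define

$$\Delta[F]=\int_{\mathbb R}\big[F(x+i\hbar/2,\,x-i\hbar/2)+F(x-i\hbar/2,\,x+i\hbar/2)\big]dx.$$

Since $(y^2-1)\Delta=0$, equation (13) allows $Z$ to be a multiple of $\Delta\,\iota$. This multiple is the quantum determinant, for the following reason.

In the Korotkin–Samtleben algebra, normal ordering expresses $X$ as $(y^2-1)^{-1}$ times a regular product. Runov's determinant $D$ is the residue of $\eta(X)$ at $y=-1$, normalized so that $(y^2-1)\eta(X)=3D$ there. His factorization formula [6] is $D={\rm qdet}\,T_+\,{\rm qdet}\,T_-$.

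For meromorphic products, (13) says that $pX=qY$. The $V_2$ and $V_1$ components of this common function have no poles, because the left side is regular at $y=1$ and the right side at $y=-1$. For constant $D$, its contraction with $\eta$ has residue $-3D/2$ at both points.

Now integrate $X$ along ${\rm Im}(v-w)>\hbar$ and $Y$ along ${\rm Im}(v-w)<-\hbar$. The difference of the two integrals picks up these residues:

$$p(y)X-q(y)Y=-3\pi\hbar\,D\,\Delta\,\iota.\tag{15}$$

Passing on the opposite sides of the poles reverses the sign of the right side, which affects nothing in Theorem 6.

We take (15) as the definition of the exchange relation together with the determinant condition. It implies the original relation, by (13), and it makes sense without any assumption of meromorphy.

A *state of order $N\le\infty$ on $\mathcal T_\kappa$* is a sequence $W_n$, $n\le N$, with the following three properties.

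**(E)** Equation (15) holds in each adjacent pair of positions of each $W_n$, with $W_{n-2}$ in the remaining positions on the right side. The unit determinant condition is $D=1$.

**(R)** $W(b^*)=\overline{W(b)}$.

**(P)** Whenever the degrees permit,

$$W(b^*b)\ge0\qquad\text{and}\qquad\int dw\;W\big(b^c(\bar w)^*\,\mathcal M_{cd}(w)\,b^d(w)\big)\ge0.$$

Here $b^1(w)$ and $b^2(w)$ are polynomials whose test functions lie in the spaces $\mathcal T^{n+1}_\kappa$, the extra variable being $w$. The second inequality expresses the positivity of the metric in every excitation of $W$.

Symmetry of $\mathcal M$ is built in through $V$. Following [5], a state is *asymptotically flat* if it also satisfies:

**(F)** $W_1$ is a Wiener function with constant term $e_\infty$.

**A vacuum of order two.** Take a basis in which $e_\infty=\mathbf 1$, and write $\mathcal M=M_0+M_1\sigma_z+M_2\sigma_x$. The vacuum rule of [2], applied to the mixed relation of [3, 5], gives $W_1=\mathbf 1$ and

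$$\begin{aligned}\langle M_0(v)M_0(w)\rangle&=\frac{y^2}{y^2-1}=1+\hbar\int_0^\infty\sinh(\hbar k)\,e^{ik(v-w)}dk,\\ \langle M_i(v)M_i(w)\rangle&=\frac{y}{y^2-1}=\hbar\int_0^\infty\cosh(\hbar k)\,e^{ik(v-w)}dk\qquad(i=1,2),\end{aligned}\tag{16}$$

with the other components zero. We integrate along ${\rm Im}(v-w)>\hbar$ and check the conditions directly.

Conditions (R) and (F) are clear, and (P) follows from the positivity of the spectral densities. For (E), one has $\mathsf P_1X=0$ and

$$(y-1)\mathsf P_2X=y\,\mathsf P_2(\mathbf 1\otimes\mathbf 1),\qquad(y+2)\eta(X)=y-\frac32\Big(\frac1{y-1}+\frac1{y+1}\Big).$$

The same functions represent $(y+1)\mathsf P_2Y$ and $(y-2)\eta(Y)$ on the lower contour. Their residues give (15) with $D=1$. Thus (16) is an asymptotically flat state of order two on $\mathcal T_\kappa$ for every $\kappa>\hbar/2$. In particular, the bound in Theorem 5 is sharp.

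### 4.3 The action on states

Let $\alpha$ be a unit vector in a representation of width $\kappa$. The functions

$$\Phi_n=\langle\alpha|S_1(w_1)\cdots S_n(w_n)\,\alpha\rangle\in{\rm End}(V^{\otimes n})$$

are multipliers of $\mathcal T_\kappa^n$. Because the entries of $s$ commute with those of $\mathcal M$, the precise meaning of (1) is

$$W_n^G=\Phi_nW_n.$$

A product of representations, with the product vector, acts by composition.

**Theorem 6.** *Let $W$ be a sequence of functionals of order $N\leq\infty$ on $\mathcal T_\kappa$, and let $\alpha$ be a unit vector in a representation of width $\kappa$. Each of the properties (E), (R) and (P) that holds for $W$ also holds for $W^G$, with the same value of $D$. If the representation is flat and $W$ satisfies (F), then so does $W^G$, with the same $e_\infty$.*

*Proof:* (E) Let $\Sigma(v,w)$ be the common value of the two sides of (6). It appears to have poles, but does not. Indeed, put

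$$\pi_p=(y-1)(y+2),\qquad\pi_q=(y+1)(y-2).$$

Then $\pi_pp^{-1}$ and $\pi_qq^{-1}$ are polynomials, and $(y-1)\pi_p-(y+1)\pi_q=4$. Hence

$$4\Sigma=(y-1)\,p\,S_1(v)S_2(w)\,\pi_pp^{-1}-(y+1)\,q\,S_2(w)S_1(v)\,\pi_qq^{-1}.$$

This expression shows that $\Sigma$, inserted in any correlation function of $S$, gives a multiplier. By continuity, the identities

$$\Sigma\,p=p\,S_1(v)S_2(w),\qquad\Sigma\,q=q\,S_2(w)S_1(v)$$

hold for all $y$.

The action replaces $X$ by $S_1(v)S_2(w)X$ and $Y$ by $S_2(w)S_1(v)Y$. So, inside any correlation function,

$$pX^G-qY^G=\Sigma\,(pX-qY)=-3\pi\hbar\,D\,\Delta\,\Sigma\iota.$$

It remains to evaluate $\Sigma\iota$ on the two lines that support $\Delta$. At $y=1$ we have $p=3\mathsf P_0$, so by (5)

$$\Sigma\iota=\mathsf P_0S_1(v)S_2(w)\,\iota=\iota.$$

At $y=-1$ we have $q=-3\mathsf P_0$. Equation (5) and the symmetry of $\eta$ give

$$\Sigma\iota=\mathsf P_0S_2(w)S_1(v)\,\iota=\iota.$$

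The two factors $S$ have disappeared, and the remaining ones form $\Phi_{n-2}$. This is (E) for $W^G$, with the same $D$.

(R) This follows from $S(w)^*=S(\bar w)$.

(P) Consider the vectors given by the entries of

$$S_1(w_1)\cdots S_n(w_n)\alpha\qquad\text{and}\qquad s(w-i\hbar/2)\,S_1(w_1)\cdots S_n(w_n)\alpha.$$

They depend continuously on their arguments, so they lie in the closed span of an orthonormal sequence $e_r\in K$. Their squared norms are correlation functions, and hence polynomially bounded on closed substrips.

In $W^G(b^*b)$, insert $\sum_r|e_r\rangle\langle e_r|$ between the factors $S$ belonging to $b^*$ and those belonging to $b$. The partial sums are holomorphic and are bounded by the product of two of these norms. By Vitali's theorem they converge locally uniformly. After multiplication by a test function they therefore converge in the topology of test functions. This gives

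$$W^G(b^*b)=\sum_rW(b_r^*b_r)\ge0,$$

where $b_r$ is obtained from $b$ by contracting its test functions with $\langle e_r|S_1(w_1)\cdots S_n(w_n)\alpha\rangle$.

For the second inequality, use (4) to write

$$\mathcal M^G_{cd}(w)=[s(\bar w-i\hbar/2)_c{}^e]^*\;\mathcal M_{ef}(w)\;s(w-i\hbar/2)_d{}^f.$$

Make the same insertion between the two factors $s$. Each term in the sum is then an instance of the second inequality for $W$.

(F) The function $\Phi_1$ is a Wiener function whose constant term is the identity. So $\Phi_1W_1$ is a Wiener function with constant term $e_\infty$. ∎

For a chain, (11) gives $\Phi_1-\mathbf 1=O(1/w)$. Chains therefore also preserve the other falloff condition considered in [5], $W_1-e_\infty=O(1/w)$.

Chains have finite width, whereas a state of high order may be defined only on entire test functions. The action still extends to all orders, provided the test functions vanish at the poles of $S$.

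**Corollary 7.** *Let $W$ be a state of any order, finite or infinite, on $\mathcal T_\infty$, and take a chain (11). Then $W^G$ is defined on the spaces $d(w_1)\cdots d(w_n)\,\mathcal T^n_\infty$, which are dense in Schwartz space. All the conclusions of Theorem 6 hold there.*

*Proof:* Density holds because $d$ has no real zeros. By (11), $d(w)S(w)$ is a polynomial, so multiplication by $\Phi_n$ maps the stated space into $\mathcal T^n_\infty$. The identities used in the proof of Theorem 6 are now identities between rational functions, so they hold beyond the strip.

Only the second inequality in (P) needs a change. Write $d(w)=d_+(w)\overline{d_+(\bar w)}$ with $d_+$ a polynomial, and use $\hat P(w-i\hbar/2)/d_+(w)$ in place of $s(w-i\hbar/2)$. ∎

### 4.4 Transitivity in the classical limit

For a test function of $n$ variables, let

$$\|F\|_\kappa=\sup_{|{\rm Im}\,w_j|\le\kappa}|F|\prod_j(1+|w_j|)^2.$$

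A *semiclassical vacuum* of finite order $N$ is a family of asymptotically flat states $W^\hbar$ with $D=1$ that tends to the constant metric $e_\infty$ in the following sense. First, $W_1^\hbar\to e_\infty$ in $\mathcal W$. Second, for each $\kappa>0$ and all small $\hbar$, the state is defined on $\mathcal T_{2\kappa}$ and

$$\Big|W_n^\hbar[F]-\int F\cdot e_\infty^{\otimes n}\Big|\le o(1)\,\|F\|_\kappa\qquad(n\le N).$$

The state (16) is an example with $N=2$: on the lines ${\rm Im}\,v=-{\rm Im}\,w=\kappa$, its kernel differs from $\mathbf 1\otimes\mathbf 1$ by $O(\hbar)$.

**Corollary 8.** *Let $W^\hbar$ be a semiclassical vacuum of order $N$, and let $\mathcal M\in\Gamma_W$. There are flat states of the quantum Geroch group that map $W^\hbar$ to asymptotically flat states of order $N$ with $D=1$, such that $W_1^G\to\mathcal M$ in the Wiener norm and*

$$W_n^G[F]\longrightarrow\int F\cdot\mathcal M(w_1)\otimes\cdots\otimes\mathcal M(w_n)\qquad(n\le N,\ F\in\mathcal T_\infty^n).$$

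*Proof:* Write $\mathcal M=g\,e_\infty g^t$ with $g\in G_W$. Suppose first that $g\in G_{\rm rat}$, and take its chain, with $\kappa=\min(1,\lambda_{\min}/4)$. For small $\hbar$, Theorem 6 applies on $\mathcal T_{2\kappa}$.

By the proof of Theorem 4, $\Phi_n$ converges uniformly on $|{\rm Im}\,w_j|\le\kappa$ to the bounded function $\bigotimes_j(g\otimes g)(w_j)$, and $\Phi_1$ converges in $\mathcal W$. This gives both limits, the second with error $o(1)\|F\|_1$.

That last norm does not depend on $g$. Proposition 1 and the diagonal argument of Theorem 4 therefore extend the result to all $g\in G_W$. ∎

With (16), the corollary is unconditional at order two. Every classical solution in $\Gamma_W$ is then the limit of the mean metric in states whose smeared fluctuations tend to zero.

## 5. Open problems and directions for further work

The states of the quantum group have been constructed at all orders, and the symmetry theorem holds at all orders. On the gravitational side we have exhibited positive states with $D=1$ only at order two. Any extension of (16) to higher order can be inserted directly into Theorem 6 or Corollary 7.

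We have worked with $\mathcal M$ alone. Whether $\mathcal M^G$ factorizes into operators $T^G_\pm$ that are holomorphic in half planes is not decided here. Nor do we decide whether the action is implemented by a unitary operator, as the spectrum generating role proposed in [5] would require. Essential self-adjointness of the smeared fields has not been examined either.

The non-trivial flat representations found here have finite width, while those of infinite width obtained from (9) grow polynomially. A non-trivial representation that is both flat and of infinite width would remove the restriction on test functions in Corollary 7. We do not know whether one exists.
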